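\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

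\begin{document}

\title[Randomized Quadrature and Metric Entropy]
{Randomized Quadrature and Metric Entropy
for Gaussian Measures on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider randomized algorithms for integrating Lipschitz
functionals with respect to a Gaussian measure on a separable Banach
space. Under the usual assumption on the small ball function, the
known general bounds for the $n$-th minimal error differ by a factor
$\ln n$. We show that this error is of order $n^{-1/2} q_n/\ln n$,
where $q_n$ is the $n$-th quantization number of the measure. The
result holds up to a factor $(\ln\ln n)^2$ in every space, and up to
constants in a class of spaces that contains $L_p$ for all
$1<p<\infty$. It follows from a corresponding result for the metric
entropy of the Lipschitz class in $L_2$. The main tool is an entropy
inequality for arbitrary norms, which is obtained by following the
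mutual information of a Gaussian channel along the heat flow.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a centered Gaussian measure $\mu$ on a real separable Banach
space $(\XX,\|\cdot\|)$, and the class $F$ of all $f:\XX\to\R$ with
\[
|f(x)-f(y)| \le \|x-y\|, \qquad x,y\in\XX .
\]
The task is to approximate
\[
S(f)=\int_\XX f(x)\,\mu(dx)
\]
from finitely many values of $f \in F$. We ask for the order of
$e_n^\ran$, the least worst case root mean square error of any
randomized algorithm that evaluates $f$ at $n$ points. Here
$x_n\preceq y_n$ means that $x_n\le c\,y_n$ for some constant $c$ and
all large $n$, and $x_n\asymp y_n$ means that
$x_n\preceq y_n\preceq x_n$.

The standard hypothesis for this problem concerns the small ball
function $\varphi(\eps)=-\ln\mu(\{\|x\|\le\eps\})$. It requires that
\begin{equation}\label{sb}
\varphi(\eps)\asymp\eps^{-\alpha}\cdot(\ln\eps^{-1})^{\beta},
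\qquad \eps\to0,
\end{equation}
for some $\alpha>0$ and $\beta\in\R$, see Li, Shao (2001) for many
examples. The quantization numbers $q_n$ of $\mu$ are then of order
$(\ln n)^{-1/\alpha}(\ln\ln n)^{\beta/\alpha}$, and we put
\[
a_n=(\ln n)^{-1-1/\alpha}\cdot(\ln\ln n)^{\beta/\alpha}
\asymp q_n/\ln n .
\]
Dereich, M\"uller-Gronbach, Ritter (2006) identify $q_n$ as the
minimal error of deterministic algorithms, and for randomized
algorithms they prove
\[
e_n^\ran\preceq n^{-1/2}\cdot a_n\cdot\ln n,
\qquad
\limsup_{n\to\infty}\, e_n^\ran\cdot n^{1/2}/a_n>0 ,
\]
see also Creutzig \emph{et al.} (2009). These bounds do not determine
the power of $\ln n$ by which the classical Monte Carlo rate can be
improved. The same gap appears, for the Wiener measure, in Heinrich
(2020, Sec.~4.2).

We determine this power for every Gaussian measure that satisfies
\eqref{sb}, on every space $\XX$. Define $\vartheta=\vartheta(\XX)$
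as follows:
\begin{itemize}
\item[(i)] $\vartheta=0$ if $\XX$ has an equivalent $2$-uniformly
smooth norm, or if $\XX$ is B-convex and of cotype $2$,
\item[(ii)] $\vartheta=1$ for all other B-convex spaces,
\item[(iii)] $\vartheta=2$ for all remaining spaces.
\end{itemize}
The main result reads
\[
n^{-1/2}\cdot a_n\preceq e_n^\ran\preceq
n^{-1/2}\cdot a_n\cdot(\ln\ln n)^{\vartheta},
\]
see Theorem \ref{main}. Case (i) covers $L_p$-spaces, Sobolev spaces,
and Schatten classes with $1<p<\infty$. On these spaces
\[
e_n^\ran\asymp\frac{q_n}{n^{1/2}\cdot\ln n},
\]
without any structural assumption on the covariance of $\mu$.

Suppose next that $f$ may only be evaluated on a fixed subspace, at a
price equal to its dimension, and let $\eps_N^\fix$ be the minimal
error at total price $N$. Then
\[
b_N\preceq\eps_N^\fix\preceq
b_N\cdot(\ln\ln N)^{2\vartheta/(2+\alpha)},
\qquad
b_N=\bigl(a_N^2\cdot(\ln N)^\beta/N\bigr)^{1/(2+\alpha)},
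\]
see Theorem \ref{fixed}. The lower bound $b_N$ was known for
infinitely many $N$, see Dereich, M\"uller-Gronbach, Ritter (2006,
Thm.~6).

Both upper bounds come from an estimate for the metric entropy of $F$.
Up to additive constants, all functionals from $F$ can be encoded by
$n$ bits with an $L_2(\mu)$-error of order
$a_n(\ln\ln n)^\vartheta$, and no encoding achieves a smaller order
than $a_n$, see Theorem \ref{entropy} and Corollary \ref{entlow}.

The closest earlier results concern $L_2$-approximation for Euclidean
norms, see Adcock, Griebel, Maier (2024), Bizeul, Klartag (2025), and
Liu (2026). In particular, for Hilbert spaces and $\beta=0$, Liu
(2026) recovers bounded Lipschitz functionals from $n$ random values
with an error of order $a_n$. Using this approximation as a control
variate gives the order $n^{-1/2}a_n$ for the quadrature of those
functionals. In a Hilbert space the Lipschitz condition is a quadratic
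constraint on the gradient, whose mean is diagonalized by the Hermite
polynomials. A general norm offers no such structure, and we do not
construct any linear space of approximating functions.

Instead we draw a function at random from a separated set and observe
it in white noise. The number of functions is reflected in the mutual
information of this experiment. We shrink the measure that governs the
observation to a point, as in the stochastic localization of Eldan
(2013), see also El Alaoui, Montanari (2021). An integration by parts
bounds the loss of information in terms of the posterior mean of the
gradient. This is a martingale in the dual unit ball, and the
martingales in that ball can be controlled by its Gaussian mean width.
The use of the mean width of a set of gradients as a measure of
complexity goes back to Eldan (2018), in a different context.

Two limitations should be stated. We do not know whether the factor
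$(\ln\ln n)^\vartheta$ is needed in the cases (ii) and (iii).
Moreover, the upper bounds account for the evaluations of $f$ only, as
is customary in information-based complexity. We make no claim about
the number of arithmetic operations.

The paper is organized as follows. Section \ref{s2} relates
$e_n^\ran$ to entropy numbers and quantization numbers for general
measures. Section \ref{s3} contains the entropy inequality, which is a
finite-dimensional result. Section \ref{s4} applies it to Gaussian
measures that satisfy \eqref{sb}. The letter $c$ denotes positive
constants, whose values may change from line to line.

\section{Quadrature of Lipschitz Functionals and Metric Entropy}
\label{s2}

In this section $\mu$ is any Borel probability measure on $\XX$ with
$\int_\XX\|x\|^4\,\mu(dx)<\infty$.

\subsection{Basic Definitions}

We use randomized algorithms in the broad sense of Dereich,
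M\"uller-Gronbach, Ritter (2006, Sec.~2.1). Such an algorithm $\Sh$
chooses its nodes and their number sequentially and at random, and it
may process the observed values in any way. Let $\card(\Sh)$ be the
supremum over $f\in F$ of the expected number of evaluations, and put
\[
e(\Sh)=\sup_{f\in F}\bigl(\E|S(f)-\Sh(f)|^2\bigr)^{1/2},
\qquad
e_n^\ran=\inf\{e(\Sh):\card(\Sh)\le n\}.
\]
Furthermore, $\eps_N^\fix$ is the infimum of $e(\Sh)$ over all
$k,n\in\N$ with $k\cdot n\le N$ and all $\Sh$ with $\card(\Sh)\le n$
whose nodes lie in a fixed $k$-dimensional subspace of $\XX$.

The quantization numbers and the average Kolmogorov widths of $\mu$
are
\begin{align*}
q_n&=\inf_{x_1,\dots,x_n\in\XX}\int_\XX\min_i\|x-x_i\|\,\mu(dx),\\
d_k^{(p)}&=\inf_{\dim\XX_0=k}
\Bigl(\int_\XX\dist^p(x,\XX_0)\,\mu(dx)\Bigr)^{1/p}.
\end{align*}
Finally, let $F_0=\{f\in F:f(0)=0\}$. For $s\ge1$ the entropy number
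$\delta_s$ is the infimum of all $\delta>0$ such that $F_0$ is covered
by at most $\exp(s)$ balls in $L_2(\mu)$ with radius $\delta$ and
centers in $F_0$.

\subsection{Upper and Lower Bounds}

A control variate can be selected from a net by minimizing an
empirical error. This is the usual way of learning under a known
distribution, cf.\ Benedek, Itai (1991).

\begin{theorem}\label{upper}
Let $\Lambda:\XX\to\XX$ be measurable with $\|\Lambda(x)\|\le2\|x\|$,
and put $\Delta=(\int_\XX\|x-\Lambda(x)\|^2\,\mu(dx))^{1/2}$. For
every $n\in\N$ there is a randomized algorithm $\Sh$ with $2n+1$
nodes, all in the range of $\Lambda$, such that
\[
e(\Sh)\le2\Delta+n^{-1/2}\cdot
\bigl(\delta_{\sqrt n}+c\cdot n^{-1/16}\bigr).
\]
The constant $c$ depends only on $\mu$.
\end{theorem}

\begin{proof}
After one evaluation at $0=\Lambda(0)$ we may assume that $f\in F_0$.
Choose $g_1,\dots,g_M\in F_0$ with $\ln M\le\sqrt n$ that form a net
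of $F_0$ with radius $\delta=\delta_{\sqrt n}+1/n$. Put
\[
\widetilde f=f\circ\Lambda,\qquad
h_j=\min\bigl((\widetilde f-g_j)^2,n^{1/8}\bigr).
\]
Let $X_1,\dots,X_{2n}$ be independent with distribution $\mu$, let
$J$ be the first index that minimizes $\sum_{i\le n}h_j(X_i)$, and
define
\[
\Sh(f)=S(g_J)+\frac1n\sum_{i=n+1}^{2n}(\widetilde f-g_J)(X_i).
\]
Hoeffding's lemma yields
\[
\E\max_j\Bigl|\frac1n\sum_{i\le n}h_j(X_i)-S(h_j)\Bigr|
\le n^{1/8}\cdot\Bigl(\frac{\ln(2M)}{2n}\Bigr)^{1/2}\le n^{-1/8}.
\]
Since $|\widetilde f(x)-g_j(x)|\le3\|x\|$, we also have
\[
0\le(\widetilde f-g_j)^2(x)-h_j(x)\le81\,n^{-1/8}\,\|x\|^4 .
\]
Some $g_j$ is within distance $\delta+\Delta$ of $\widetilde f$, and
therefore
\begin{equation}\label{learn}
\E\|\widetilde f-g_J\|_{L_2(\mu)}^2\le(\delta+\Delta)^2+c\,n^{-1/8}.
\end{equation}
Given $X_1,\dots,X_n$, the output $\Sh(f)$ has mean
$S(\widetilde f)$ and variance at most
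$\|\widetilde f-g_J\|^2_{L_2(\mu)}/n$. The claim follows from
$|S(f)-S(\widetilde f)|\le\Delta$.
\end{proof}

The next bound is a small modification of Theorem 3 in Dereich,
M\"uller-Gronbach, Ritter (2006). We use the same bump functionals and
merge them into groups, which will give lower bounds for all $n$.

\begin{theorem}\label{lower}
For every $n\in\N$
\[
e_n^\ran\ge\tfrac1{64}\cdot n^{-1/2}\cdot
\sup_{m\ge4n}m\cdot(q_{m-1}-q_m).
\]
\end{theorem}

\begin{proof}
We use the following bound of Bakhvalov, see Novak (1988,
Sec.~2.2.10). If $h_1,\dots,h_{4n}$ are non-zero on pairwise disjoint
sets and all sums $\sum_i\pm h_i$ belong to $F$, then
$e_n^\ran\ge\frac14\,n^{1/2}\min_iS(h_i)$.

Let $m\ge4n$ and $\eta>0$. Choose $x_1,\dots,x_m$ with quantization
error at most $q_m+\eta$, and put
\[
f_i(x)=\tfrac12\Bigl(\min_{j\ne i}\|x-x_j\|-\min_j\|x-x_j\|\Bigr).
\]
Then $f_i\in F$ and $2S(f_i)\ge q_{m-1}-q_m-\eta$. The open sets
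$\{f_i\ne0\}$ are pairwise disjoint, so that a segment joining two of
them contains a common zero of all $f_i$. Hence every linear
combination with coefficients from $\{0,\pm1\}$ belongs to $F$. Take
for $h_1,\dots,h_{4n}$ the sums over disjoint groups of
$\lfloor m/(4n)\rfloor\ge m/(8n)$ of the functionals $f_i$, and let
$\eta\to0$.
\end{proof}

\section{An Entropy Inequality for Arbitrary Norms}\label{s3}

In this section $|\cdot|$ is the Euclidean norm, $\gamma$ is the
standard normal distribution on $\R^m$, and $Z,Z',Z''$ are independent
with distribution $\gamma$. We split vectors and gradients as
$z=(z_{\le k},z_{>k})$ and $\nabla=(\nabla_{\le k},\nabla_{>k})$.

Let $T$ be a compact convex subset of a Euclidean space. A measurable
function $R\ge0$ on that space is called \emph{admissible} for $T$ if
there is a $C^2$-function $\Phi$ with $\max_T\Phi-\min_T\Phi\le1$ and
\begin{equation}\label{adm}
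\scp{\eta}{z}^2\le R(z)\cdot\scp{\eta}{\nabla^2\Phi(p)\,\eta}
\end{equation}
for all $p\in T$ and all vectors $\eta$ and $z$. The function $\Phi$
serves to bound the quadratic variation of $T$-valued martingales, as
in Pisier (1975).

\begin{theorem}\label{key}
Let $M\ge2$ and $\delta>0$, and let $f_1,\dots,f_M\in C^1(\R^m)$
satisfy
\[
\|f_a\|_{L_2(\gamma)}\le2\delta,\qquad
\|f_a-f_b\|_{L_2(\gamma)}\ge\delta\quad\text{for }a\ne b .
\]
For $0\le k<m$ let $T_k\subset\R^{m-k}$ be a compact convex set that
contains all vectors $\nabla_{>k}f_a(x)$, and let $R_k$ be admissible
for $T_k$. Put
\[
V=\frac1M\sum_{a=1}^Mf_a^2,\qquad X_r=\sqrt{1-r}\,Z''+\sqrt r\,Z .
\]
Then, for every measurable $k:\left]0,1\right[\to\{0,\dots,m-1\}$,
\begin{align*}
\delta^2\cdot(\ln\ln M-3)
&\le2\int_0^1\E\bigl(V(X_r)\,|Z_{\le k(r)}|^2\bigr)\,\frac{dr}r\\
&\quad+6\int_0^1
\Bigl(\E\bigl(V(X_r)\,R_{k(r)}(Z_{>k(r)})\bigr)\Bigr)^{1/2}
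\,\frac{dr}{\sqrt r}.
\end{align*}
\end{theorem}

The next result provides admissible functions of about the size of the
squared norm of a Gaussian vector. We write $\|\cdot\|_\lambda$ for
the $L_\lambda$-norm of a random variable.

\begin{prop}\label{padm}
Let $v:\R^m\to\XX$ be linear and injective, let $T\subset\R^m$ be the
image of the unit ball of $\XX^*$ under $v^*$, and put
$\ell=(\E\|vZ\|^2)^{1/2}$.
\begin{itemize}
\item[(a)] There is an admissible function $R$ for $T$ such that
\[
\|R(Z)\|_\lambda\le c\cdot\ell^2\cdot\ln(2m)\cdot(\ln(2m)+\lambda)
\]
for all $\lambda\ge1$, with an absolute constant $c$.
\item[(b)] If $\XX$ has an equivalent $2$-uniformly smooth norm or is
of cotype $2$, there is an admissible function $R$ for $T$ such that
\[
\|R(Z)\|_\lambda\le c\cdot(\ell^2+\lambda\cdot\|v\|^2)
\]
for all $\lambda\ge1$, where $c$ depends only on $\XX$.
\end{itemize}
\end{prop}

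The proofs are given in Sections \ref{ss2} and \ref{ss3}.

\subsection{Preliminaries}

Let $\theta$ be uniformly distributed on $\{1,\dots,M\}$, let $B$ be
an independent Brownian motion in $\R^M$, and let $\mathbf e_a$ denote
the unit vectors. For a positive semidefinite $M\times M$ matrix $G$
consider the Gaussian channel
\[
Y_t=t\,G^{1/2}\mathbf e_\theta+B_t,\qquad t\ge0 .
\]
Let $\pi_t\in\R^M$ be the conditional distribution of $\theta$ given
$(Y_s)_{s\le t}$, and put
\[
C_t=\diag(\pi_t)-\pi_t\pi_t^*,\qquad
\II(G)=\ln M+\E\sum_a\pi_1(a)\ln\pi_1(a).
\]
By Bayes' formula, $\pi_t(a)$ is proportional to
$\exp(\scp{\mathbf e_a}{G^{1/2}Y_t}-t\,G_{aa}/2)$. Thus $\II(G)$ is the
mutual information of $\theta$ and $Y_1$. Moreover, the law of $\pi_1$
depends continuously on $G$, and $\pi_t$ for the matrix $G$ has the
same law as $\pi_1$ for the matrix $tG$. It\^o's formula gives the
filter equation
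\begin{equation}\label{filter}
d\pi_t=C_t\,G^{1/2}\,dW_t,
\end{equation}
where $W_t=Y_t-\int_0^tG^{1/2}\pi_s\,ds$ is a Brownian motion in the
filtration of $Y$.

The following formulas are known, see Guo, Shamai, Verd\'u (2005) and
Payar\'o, Palomar (2009). We include a short derivation.

\begin{lemma}\label{hess}
On the positive definite matrices $\II$ is of class $C^2$, and for
symmetric $A$ and $A'$
\[
D\II(G)[A]=\tfrac12\,\E\tr(AC_1),\qquad
D^2\II(G)[A,A']=-\tfrac12\,\E\tr(A'C_1AC_1).
\]
\end{lemma}

\begin{proof}
Given $\theta$, the sufficient statistic $G^{1/2}Y_1$ has the law
$N(G\mathbf e_\theta,G)$. For positive semidefinite $A$, the channel
$G+sA$ is therefore equivalent to observing $Y_1$ and then running a
channel with matrix $A$ and independent noise up to time $s$. As a
function of $s$, the resulting posterior $\pi$ solves \eqref{filter}
with $A$ in place of $G$. Apply It\^o's formula to
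$\sum_a\pi(a)\ln\pi(a)$, using $C\diag(\pi)^{-1}C=C$, and to
$\tr(A'C)=\sum_aA'_{aa}\pi(a)-\pi^*A'\pi$. This gives both formulas as
right derivatives in the direction $A$. The right-hand sides are
continuous in $G$, and the positive semidefinite matrices span all
symmetric matrices.
\end{proof}

The next bound and its proof are due to Haussler, Opper (1997) and
Kolchinsky, Tracey (2017).

\begin{lemma}\label{pair}
If $G_{aa}-2G_{ab}+G_{bb}\ge8s$ for all $a\ne b$, then
\[
\II(G)\ge\min(s,\ln M)-\ln2 .
\]
\end{lemma}

\begin{proof}
Let $p_a$ be the density of $Y_1$ given $\theta=a$, and let $\bar p$
and $h$ be the averages of the functions $p_a$ and $p_a^{1/2}$,
respectively. With all functions evaluated at $Y_1$, Jensen's
inequality yields
\[
-\II(G)=\E\ln\frac{h}{p_\theta^{1/2}}
+\E\ln\frac{\bar p}{h\,p_\theta^{1/2}}
\le\ln\int h^2+\ln\int\bar p=\ln\int h^2 .
\]
Since $\int(p_ap_b)^{1/2}\le e^{-s}$ for $a\ne b$, we get
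$\int h^2\le1/M+e^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}\label{ss2}

Let $\ff=(f_1,\dots,f_M)^*$, and note that $\ff$ has bounded
derivatives. For $r\in[0,1]$, $\xi\in\R^m$, and $t>0$ define
\[
G(r,\xi)=\E\,(\ff\ff^*)(\xi+\sqrt r\,Z),\qquad
\psi_t(r)=\E\,\II\bigl(t\,G(r,\sqrt{1-r}\,Z'')\bigr).
\]
The channel with the Gram matrix $G(r,\xi)$ amounts to observing
$f_\theta$ in white noise on $L_2(N(\xi,r\,\Id))$. We bound
\[
\Theta=\int_0^\infty\bigl(\psi_t(1)-\psi_t(0)\bigr)\,\frac{dt}{t^2}
\]
from both sides.

\smallskip
\emph{Step 1: An identity.}
Fix $r\in\left]0,1\right[$ and put
\[
\xi=\sqrt{1-r}\,Z'',\qquad X=\xi+\sqrt r\,Z,\qquad
X'=\xi+\sqrt r\,Z' ,
\]
so that $X=X_r$. Run the channel with the matrix $G=G(r,\xi)$, where
$(\theta,B)$ is independent of $(Z,Z',Z'')$. Let
\[
K_t(x,y)=\ff(x)^*\,C_t\,\ff(y)
\]
be the posterior covariance of $f_\theta(x)$ and $f_\theta(y)$. This
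kernel is symmetric, it depends on $r$, and $(Z,Z')$ is independent
of $(\xi,K_t)$. We claim that
\begin{equation}\label{ident}
\psi_t(1)-\psi_t(0)=\frac{t^2}4\int_0^1
\E\bigl(K_t(X,X')^2\,\scp{Z}{Z'}\bigr)\,\frac{dr}r,
\end{equation}
and that the expectation on the right-hand side is non-negative.

To see this, replace $G$ by $G_\eps=G+\eps\,\Id$ with $\eps>0$ in the
definition of $\psi_t$, and call the result $\psi_{t,\eps}$. Since
$\partial_rG=\frac12\Delta_\xi G$, the chain rule and Lemma \ref{hess}
give
\begin{align*}
\psi_{t,\eps}'(r)
&=\E\Bigl(D\II(tG_\eps)[t\,\partial_rG]
-\tfrac12\Delta_\xi\bigl(\II(tG_\eps)\bigr)\Bigr)\\
&=-\frac{t^2}2\sum_{i=1}^m
\E\,D^2\II(tG_\eps)[\partial_{\xi_i}G,\partial_{\xi_i}G].
\end{align*}
Differentiation under the expectation is permitted, because the
derivatives of $\II$ are bounded and those of $G$ grow polynomially in
$\xi$, locally uniformly in $r$. Moreover, $\psi_{t,\eps}$ is
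continuous on $[0,1]$, and $\partial_{\xi_i}G$ grows at most linearly
in $\xi$, uniformly in $r$. We may thus integrate over $r$ and let
$\eps\to0$ to obtain
\[
\psi_t(1)-\psi_t(0)=\frac{t^2}4\int_0^1\sum_{i=1}^m
\E\tr\bigl(\partial_{\xi_i}G\;C_t\;\partial_{\xi_i}G\;C_t\bigr)\,dr .
\]
Each trace is non-negative, since $C_t$ is positive semidefinite.
Finally,
\[
\partial_{\xi_i}G=r^{-1/2}\,\E_Z\bigl(Z_i\,(\ff\ff^*)(X)\bigr),
\qquad
\tr\bigl((\ff\ff^*)(x)\,C_t\,(\ff\ff^*)(y)\,C_t\bigr)=K_t(x,y)^2,
\]
which proves \eqref{ident}.

\smallskip
\emph{Step 2: The lower bound.}
Put $s=t\delta^2/8$. Lemma \ref{pair} gives
$\psi_t(1)\ge s-\ln2$ for $s\le\ln M$. For $r=0$ the channel is
equivalent to the scalar observation of $\sqrt t\,f_\theta(\xi)$ in
standard normal noise. The capacity bound for this channel and
$\E V(Z)\le4\delta^2$ imply
\[
\psi_t(0)\le\tfrac12\,\E\ln(1+t\,V(Z))\le\tfrac12\ln(1+32s).
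\]
We may assume $\ln M\ge1$. The integrand in $\Theta$ is non-negative
by Step 1, and so
\begin{equation}\label{low}
\Theta\ge\frac{\delta^2}8\int_1^{\ln M}
\bigl(s-\ln2-\tfrac12\ln(33s)\bigr)\,\frac{ds}{s^2}
\ge\frac{\delta^2}8\cdot(\ln\ln M-3).
\end{equation}

\smallskip
\emph{Step 3: Two martingales.}
Fix $r$, put $k=k(r)$, and let $\Phi$ correspond to $T_k$ and $R_k$ as
in \eqref{adm}. We condition on $\xi$ and fix $x\in\R^m$. By
\eqref{filter}, the posterior mean $\scp{\pi_t}{\ff(x)}$ is a
martingale whose quadratic variation has the density
\[
\ff(x)^*C_t\,G\,C_t\,\ff(x)=\E_{Z'}K_t(x,X')^2 .
\]
Its second moment is at most $V(x)$. Hence
\begin{equation}\label{m1}
\int_0^\infty\E\bigl(K_t(x,X')^2\mid\xi\bigr)\,dt\le V(x).
\end{equation}
Likewise, $p_t(x)=\sum_a\pi_t(a)\,\nabla_{>k}f_a(x)$ is a martingale,
and it stays in $T_k$ by convexity. Let
$\eta_t(x,y)=\nabla_{>k}K_t(x,y)$, where the gradient refers to $x$.
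The covariation matrix of $p_t(x)$ has the density
$\E_{Z'}(\eta_t\eta_t^*)(x,X')$. Put
\[
Q_t(x,y)=\scp{\eta_t(x,y)}{\nabla^2\Phi(p_t(x))\,\eta_t(x,y)},
\]
which is non-negative by \eqref{adm}. It\^o's formula for
$\Phi(p_t(x))$ yields
\begin{equation}\label{m2}
\int_0^\infty\E\bigl(Q_t(x,X')\mid\xi\bigr)\,dt
\le2\,\bigl(\max_{T_k}\Phi-\min_{T_k}\Phi\bigr)\le2 .
\end{equation}
Since $Z$ is independent of all variables involved, we may substitute
$x=X$ in \eqref{m1} and \eqref{m2} after conditioning on $Z$, too. By
symmetry, the roles of $Z$ and $Z'$ in \eqref{m1} may be interchanged.

\smallskip
\emph{Step 4: The upper bound.}
We split $\scp{Z}{Z'}$ in \eqref{ident} into two parts. For the first
$k$ coordinates we use
$2|\scp{Z_{\le k}}{Z'_{\le k}}|\le|Z_{\le k}|^2+|Z'_{\le k}|^2$ and
\eqref{m1} to get
\[
\int_0^\infty
\E\bigl(K_t(X,X')^2\,|\scp{Z_{\le k}}{Z'_{\le k}}|\bigr)\,dt
\le\E\bigl(V(X)\,|Z_{\le k}|^2\bigr).
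\]
For the remaining coordinates, Gaussian integration by parts with
respect to $Z_{>k}$ and \eqref{adm} give
\begin{align*}
\bigl|\E\bigl(K_t(X,X')^2\,\scp{Z_{>k}}{Z'_{>k}}\bigr)\bigr|
&=2\sqrt r\,
\bigl|\E\bigl(K_t(X,X')\,\scp{\eta_t(X,X')}{Z'_{>k}}\bigr)\bigr|\\
&\le2\sqrt r\,
\E\bigl(|K_t(X,X')|\,R_k(Z'_{>k})^{1/2}\,Q_t(X,X')^{1/2}\bigr).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{m1}, and \eqref{m2}, the
integral of the last expression over $t$ is at most
\[
2\sqrt{2r}\,\Bigl(\E\bigl(V(X')\,R_k(Z'_{>k})\bigr)\Bigr)^{1/2}.
\]
Insert \eqref{ident} into the definition of $\Theta$, interchange the
integrals by Tonelli's theorem, and use these two estimates. A
comparison with \eqref{low} completes the proof, as $4\sqrt2\le6$.
\qed

\subsection{Proof of Proposition \ref{padm}}\label{ss3}

Note that $\sup_{p\in T}\scp pz=\|vz\|$. In particular, $|p|\le\ell$
for $p\in T$.

\begin{proof}[Proof of part (a)]
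We construct $\Phi$ by Gaussian smoothing, a device that is familiar
from online optimization, see Abernethy \emph{et al.} (2014). In this
proof $\dist$ is the Euclidean distance.

Let $\Pi$ be the Euclidean projection onto $T$. It is $1$-Lipschitz
and the gradient of a convex function, and the gradient of
$\frac12\dist^2(\cdot,T)$ is $\Id-\Pi$. For almost every $y$ the
derivative $\Pi'(y)$ exists and is symmetric with eigenvalues in
$[0,1]$. Let $L(y)$ be the span of its eigenvectors with eigenvalue at
least $1/2$, and put $L(y)=\{0\}$ on the exceptional Borel null set.
Almost everywhere
\begin{equation}\label{eig}
\dim L(y)\le2\tr\Pi'(y),\qquad
\dist^2(\eta,L(y))\le2\,\scp{\eta}{(\Id-\Pi'(y))\,\eta}.
\end{equation}

Put $J=\lceil\log_2m\rceil$ and $\sigma_j=2^{-j}\ell$, and define
\[
\Phi_0(p)=\tfrac12|p|^2,\qquad
\Phi_j(p)=\tfrac12\,\E\dist^2(p+\sigma_jZ,T),\quad j=1,\dots,J .
\]
These functions are smooth. For $p\in T$ we have
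\[
\tfrac12\dist^2(p+\sigma Z,T)=\tfrac12\sigma^2|Z|^2-
\max_{p'\in T}\bigl(\sigma\scp{Z}{p'-p}-\tfrac12|p'-p|^2\bigr),
\]
and the expectation of the maximum lies in $[0,\sigma\ell]$. Hence the
oscillation of $\Phi_j$ on $T$ is at most $2^{-j}\ell^2$, also for
$j=0$, and the oscillation of
\[
\Phi=\frac1{(J+1)\,\ell^2}\sum_{j=0}^J2^j\,\Phi_j
\]
on $T$ is at most one.

Fix $p\in T$, and let $y_1,\dots,y_J$ be independent with
distributions $N(p,\sigma_j^2\,\Id)$. Consider the increasing random
subspaces
\[
U_0=\{0\},\qquad U_j=L(y_1)+\dots+L(y_j),\qquad U_{J+1}=\R^m,
\]
with orthogonal projections $P_j$. By \eqref{eig} and Gaussian
integration by parts
\[
\E\dim L(y_j)\le2\sigma_j^{-1}\,\E\scp{Z}{\Pi(p+\sigma_jZ)}
\le2^{j+1},
\]
so that $\E\dim U_j\le2^{j+2}$ for all $j\le J+1$. Moreover,
$\nabla^2\Phi_j(p)=\Id-\E\,\Pi'(y_j)$ for $j\ge1$, and therefore
\[
\E\dist^2(\eta,U_j)\le2\,\scp{\eta}{\nabla^2\Phi_j(p)\,\eta},
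\qquad j=0,\dots,J .
\]
For any $\eta,z\in\R^m$
\[
|\scp\eta z|=\Bigl|\sum_{j=0}^J\scp{(\Id-P_j)\eta}{P_{j+1}z}\Bigr|
\le\sum_{j=0}^J\dist(\eta,U_j)\cdot|P_{j+1}z| .
\]
Taking expectations and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
\scp\eta z^2\le2(J+1)\,\ell^2\cdot\scp{\eta}{\nabla^2\Phi(p)\,\eta}
\cdot\sum_{j=0}^J2^{-j}\,\E|P_{j+1}z|^2 .
\end{equation}

It remains to bound $\E|P_jz|^2$ uniformly in $p$. By Sudakov's
minoration, $T$ has a Euclidean net with radius $2^{-i/2}\ell$ and at
most $\exp(c\,2^i)$ points, see Ledoux, Talagrand (1991, Thm.~3.18).
Let $\nu_i$ be the uniform mixture of the distributions
$N(p',\sigma_i^2\,\Id)$ over this net. For every $p\in T$ the relative
entropy of $N(p,\sigma_i^2\,\Id)$ with respect to $\nu_i$ is at most
\[
c\,2^i+\frac{2^{-i}\ell^2}{2\sigma_i^2}=(c+\tfrac12)\,2^i .
\]
Regard $U_j$ and $P_j$ as functions of $(y_1,\dots,y_j)$, and define
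\[
\Psi_j(z)=\int\exp\bigl(\tfrac14|P_jz|^2-\tfrac12\dim U_j\bigr)
\,d(\nu_1\otimes\dots\otimes\nu_j),
\]
where no integration is needed for $j=J+1$. The functions $\Psi_j$ do
not depend on $p$. The variational inequality for the relative entropy
yields
\[
\E\bigl(\tfrac14|P_jz|^2-\tfrac12\dim U_j\bigr)
\le c\,2^j+\ln\Psi_j(z),
\]
and thus $\E|P_jz|^2\le c\,(2^j+\ln_+\Psi_j(z))$. In view of
\eqref{cs}, the function
\[
R(z)=c\,(J+1)\,\ell^2\cdot
\Bigl(J+1+\sum_{j=0}^J2^{-j}\ln_+\Psi_{j+1}(z)\Bigr)
\]
is admissible for a suitable absolute constant $c$.

An orthogonal projection $P$ of rank $k$ satisfies
$\E\exp(|PZ|^2/4)=2^{k/2}\le e^{k/2}$. Hence $\E\Psi_j(Z)\le1$, and
$\ln_+\Psi_j(Z)$ exceeds $s>0$ with probability at most $e^{-s}$. It
follows that $\|\ln_+\Psi_j(Z)\|_\lambda\le\lambda$, which proves the
claim.
\end{proof}

\begin{proof}[Proof of part (b)]
By Gaussian concentration, every linear mapping $w$ from $\R^m$ into a
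normed space satisfies
\begin{equation}\label{conc}
\bigl\|\,\|wZ\|^2\bigr\|_\lambda\le c\,(\E\|wZ\|^2+\lambda\|w\|^2).
\end{equation}

In the smooth case we may assume that $\|\cdot\|$ itself is
$2$-uniformly smooth, since passing to a larger equivalent norm only
enlarges $T$. The norm $\|v\,\cdot\|$ on $\R^m$ is then $2$-uniformly
smooth with the same constant. Its dual norm $|\cdot|_T$ has the unit
ball $T$ and satisfies
\[
|p+\eta|_T^2+|p-\eta|_T^2-2|p|_T^2\ge c_0\,|\eta|_T^2
\]
with $c_0=c_0(\XX)>0$, see Ball, Carlen, Lieb (1994). Let $\Phi$ be
the convolution of $|\cdot|_T^2/4$ with a smooth probability density
supported in $T$. Then $0\le\Phi\le1$ on $T$ and
$\scp{\eta}{\nabla^2\Phi(p)\,\eta}\ge c_0|\eta|_T^2/4$. Hence
$R(z)=4\|vz\|^2/c_0$ is admissible, and \eqref{conc} applies.

Suppose now that $\XX$ is of cotype $2$. Whenever
$\sum_iz_iz_i^*\le\Id$, and $g_i$ are independent standard normal
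variables,
\[
\sum_i\|vz_i\|^2\le c\,\E\Bigl\|\sum_ig_i\,vz_i\Bigr\|^2
\le c\,\ell^2 .
\]
Thus the $2$-summing norm of $v$ is at most $c\,\ell$. By Pietsch's
domination theorem there is a positive definite matrix $A$ with
$\|vz\|\le|Az|$ and $\tr A^2\le c\,\ell^2$, see Diestel, Jarchow,
Tonge (1995, Thm.~2.12). Define
$\widetilde A=\sqrt2\,\min(A,\|v\|)$ by functional calculus, and write
$z=z_1+z_2$, where $z_1$ is the component for the eigenvalues of $A$
above $\|v\|$. Then
\[
\|vz\|\le\|v\|\,|z_1|+|Az_2|\le|\widetilde Az| .
\]
Consequently $\Phi(p)=|\widetilde A^{-1}p|^2\le1$ on $T$, and
$R(z)=|\widetilde Az|^2$ is admissible. Apply \eqref{conc} to
$w=\widetilde A$.
\end{proof}

\section{Randomized Algorithms for Gaussian Measures}\label{s4}

From now on $\mu$ is a centered Gaussian measure that satisfies
\eqref{sb}. Constants may depend on $\mu$ and $\XX$. Put $\tau=0$ if
$\XX$ is B-convex and $\tau=1$ otherwise, and recall that uniformly
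smooth spaces are B-convex.

We rely on the following known facts, see Dereich (2003, Thm.~3.1.2)
and Creutzig (2002, Cor.~4.7.2, Thm.~4.4.1, and Cor.~3.4.2), and also
Li, Linde (1999). They are collected in Dereich, M\"uller-Gronbach,
Ritter (2006, Sec.~5).

\begin{prop}\label{known}
For every $p>0$
\[
q_n\asymp(\ln n)^{-1/\alpha}\cdot(\ln\ln n)^{\beta/\alpha},
\qquad
d_k^{(p)}\asymp k^{-1/\alpha}\cdot(\ln k)^{\beta/\alpha}.
\]
Furthermore, there are bounded linear operators $A_k$ on $\XX$ of rank
at most $k$ with
\[
\Bigl(\int_\XX\|x-A_kx\|^2\,\mu(dx)\Bigr)^{1/2}
\preceq k^{-1/\alpha}\cdot(\ln k)^{\tau+\beta/\alpha}.
\]
\end{prop}

We first state the entropy estimate, whose proof is given in Section
\ref{ss4}.

\begin{theorem}\label{entropy}
The entropy numbers of $F_0$ in $L_2(\mu)$ satisfy
\[
\delta_n\preceq a_n\cdot(\ln\ln n)^\vartheta .
\]
\end{theorem}

\begin{theorem}\label{main}
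For randomized algorithms with $n$ evaluations,
\[
n^{-1/2}\cdot a_n\preceq e_n^\ran\preceq
n^{-1/2}\cdot a_n\cdot(\ln\ln n)^\vartheta .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{entropy} and Theorem
\ref{upper} with $\Lambda(x)=x$. By Proposition \ref{known} there is
an integer $j$ such that $q_{n^j}\le q_{4n}/2$ for all large $n$.
Hence
\[
\tfrac12\,q_{4n}\le\sum_{m=4n+1}^{n^j}(q_{m-1}-q_m)
\le j\ln n\cdot\sup_{m\ge4n}m\,(q_{m-1}-q_m),
\]
and Theorem \ref{lower} gives the lower bound.
\end{proof}

Theorem \ref{upper} also shows that
$\delta_n\ge n\cdot e^\ran_{2n^2+1}-c\,n^{-1/8}$. Thus Theorem
\ref{entropy} is sharp up to the factor $(\ln\ln n)^\vartheta$.

\begin{cor}\label{entlow}
We have $\delta_n\succeq a_n$.
\end{cor}

\begin{theorem}\label{fixed}
For randomized algorithms that sample from a fixed subspace,
\[
b_N\preceq\eps_N^\fix\preceq
b_N\cdot(\ln\ln N)^{2\vartheta/(2+\alpha)},
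\]
where
\[
b_N=N^{-1/(2+\alpha)}\cdot
(\ln N)^{-(2+2\alpha-\alpha\beta)/(\alpha(2+\alpha))}\cdot
(\ln\ln N)^{2\beta/(\alpha(2+\alpha))}.
\]
\end{theorem}

\begin{proof}
Recall that $b_N^{2+\alpha}=a_N^2(\ln N)^\beta/N$. Put
$n_0=\lceil a_N^2/b_N^2\rceil$ and $k_0=\lceil N/n_0\rceil$. Then
$k_0\asymp b_N^{-\alpha}(\ln N)^\beta$ and
$\ln n_0\asymp\ln k_0\asymp\ln N$, so that
\begin{equation}\label{bal}
n_0^{-1/2}\,a_{n_0}\asymp b_N\asymp d_{k_0}^{(p)} .
\end{equation}
An algorithm with nodes in $\XX_0$ cannot distinguish the functionals
$\pm\dist(\cdot,\XX_0)$, and so its error is at least
$d^{(1)}_{\dim\XX_0}$, cf.\ Dereich, M\"uller-Gronbach, Ritter (2006,
Prop.~2). If $k\cdot n\le N$, then $k\le k_0$ or $n\le n_0$. Hence
$\eps_N^\fix\ge\min(d^{(1)}_{k_0},e^\ran_{n_0})\succeq b_N$.

For the upper bound let $\Lambda$ be a measurable selection of best
approximations from a $k$-dimensional subspace that is optimal for
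$d_k^{(2)}$ up to a factor two. Then $\|\Lambda(x)\|\le2\|x\|$, and
Theorems \ref{upper} and \ref{entropy} give
\[
\eps^\fix_{k(2n+1)}\le
c\,\bigl(d_k^{(2)}+n^{-1/2}a_n(\ln\ln n)^\vartheta\bigr)
\]
for large $n$. Balance the two terms as in \eqref{bal}, with
$a_N(\ln\ln N)^\vartheta$ in place of $a_N$.
\end{proof}

\begin{exmp}
For the fractional Brownian motion with Hurst parameter
$H\in\left]0,1\right[$, condition \eqref{sb} holds with $\alpha=1/H$
and $\beta=0$ in $L_p([0,1])$ and in $C([0,1])$, see Li, Shao (2001).
Therefore
\[
e_n^\ran\asymp n^{-1/2}\cdot(\ln n)^{-1-H}
\]
in $L_p([0,1])$ for $1<p<\infty$, and the same holds up to a factor
$(\ln\ln n)^2$ in $L_1([0,1])$ and $C([0,1])$. For the Brownian sheet
in $L_2([0,1]^d)$ we have $\alpha=2$ and $\beta=2(d-1)$, which gives
\[
e_n^\ran\asymp n^{-1/2}\cdot(\ln n)^{-3/2}\cdot(\ln\ln n)^{d-1}.
\]
\end{exmp}

\begin{rem}
The algorithm behind Theorem \ref{main} is unbiased, and apart from
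$f(0)$ it uses only the values of $f$ at independent samples from
$\mu$. In case (i), neither adaption nor any other choice of nodes
improves the order of the error. By \eqref{learn}, the same data
recover $f$ in $L_2(\mu)$ with an error of order at most
$a_n(\ln\ln n)^\vartheta$. For scalar, noiseless data and Gaussian
measures this carries the upper bound of Liu (2026) over to Banach
spaces. The net and the integrals of its elements depend only on $\mu$
and $n$, but our proof does not provide an efficient way to compute or
to search the net.
\end{rem}

\subsection{Proof of Theorem \ref{entropy}}\label{ss4}

We begin with a suitable series expansion. The Cameron--Martin space
$\HH\subset\XX$ of $\mu$ is infinite-dimensional by \eqref{sb}. For
every orthonormal basis $(x_i)$ of $\HH$ and independent standard
normal variables $g_i$, the series $X=\sum_ig_ix_i$ converges in mean
square and has the distribution $\mu$. For $k\ge0$ put
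\[
\ell_k=\Bigl(\E\Bigl\|\sum_{i>k}g_ix_i\Bigr\|^2\Bigr)^{1/2},\qquad
s_k=\sup\Bigl\{\Bigl\|\sum_{i>k}z_ix_i\Bigr\|:\sum_iz_i^2\le1\Bigr\}.
\]

\begin{lemma}\label{basis}
There is an orthonormal basis of $\HH$ such that for all $k\ge0$
\[
\ell_k+(\ln(k+2))^{1/2}\cdot s_k\le
c\cdot(k+1)^{-1/\alpha}\cdot(\ln(k+2))^{\tau+\beta/\alpha}.
\]
\end{lemma}

\begin{proof}
For a finite-dimensional subspace $U\subset\HH$ define $\ell(U)$ and
$s(U)$ like $\ell_k$ and $s_k$, with an orthonormal basis of $U^\perp$
in place of $(x_i)_{i>k}$. Both quantities decrease as $U$ grows.

Let $k\ge2$, and let $U$ be spanned by the representers in $\HH$ of at
most $k$ functionals that determine $A_k$. Let $\E_U$ denote the
conditional expectation given the values of these functionals at $X$.
Then $\ell(U)$ is the $L_2$-norm of
\[
X-\E_UX=(X-A_kX)-\E_U(X-A_kX),
\]
and so $\ell(U)\le c\,k^{-1/\alpha}(\ln k)^{\tau+\beta/\alpha}$ by
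Proposition \ref{known}. Choose orthonormal vectors
$h_1,\dots,h_k\in U^\perp$ successively such that
\[
\|h_i\|\ge\tfrac12\,s\bigl(U+\spn\{h_1,\dots,h_{i-1}\}\bigr),
\]
and put $U^{(k)}=U+\spn\{h_1,\dots,h_k\}$. L\'evy's inequality for
sums of independent symmetric random elements yields
\[
\ell(U)\ge\E\Bigl\|\sum_{i\le k}g_ih_i\Bigr\|
\ge\tfrac12\,\E\max_{i\le k}\|g_ih_i\|
\ge c\,(\ln k)^{1/2}\,s(U^{(k)}).
\]
Let $\widetilde U_j$ be spanned by $U^{(2)},U^{(4)},\dots,U^{(2^j)}$
and the first $j$ elements of a dense sequence in $\HH$. These spaces
increase, and $\dim\widetilde U_j\le2^{j+3}$. Any orthonormal basis
that exhausts them in turn has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\kappa$ be a large integer. No constant below depends on
$\kappa$. Put
\[
\omega=\kappa^{-1/\alpha}(\ln\kappa)^{\vartheta+\beta/\alpha},\qquad
\delta^*=\omega/\kappa,\qquad
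m=\lceil\kappa^{2+\alpha}\rceil,\qquad
\lambda=\ln\kappa .
\]
With the basis from Lemma \ref{basis} define $u:\R^m\to\XX$ by
$uz=\sum_{i\le m}z_ix_i$. For $Z=(g_1,\dots,g_m)$, every $f\in F$, and
large $\kappa$ we have
\begin{equation}\label{trunc}
\|f(X)-f(uZ)\|_2\le\ell_m\le\delta^* .
\end{equation}
Let $\FF$ be the set of all $h\in C^1(\R^m)$ with $h(0)=0$ and
$|h(z)-h(z')|\le\|u(z-z')\|$. By mollification, every function
$f\circ u$ with $f\in F_0$ is a uniform limit of elements of $\FF$.

We first bound local packing numbers of $\FF$ in $L_2(\gamma)$. Let
$\delta\ge\delta^*$, $M \ge 2$, and $h_0,\dots,h_M\in\FF$. Suppose
that $h_1,\dots,h_M$ lie within distance $2\delta$ of $h_0$ and have
mutual distances at least $\delta$. We claim that
\begin{equation}\label{local}
\ln\ln M\le c\,\kappa .
\end{equation}

We apply Theorem \ref{key} to $f_a=h_a-h_0$ with
\[
k(r)=\lfloor\kappa\,r^{\alpha/4}\rfloor\le\kappa-1 .
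\]
Let $v_k$ be the restriction of $2u$ to the last $m-k$ coordinates,
and let $T_k$ be the image of the unit ball of $\XX^*$ under $v_k^*$.
The Lipschitz condition shows that $T_k$ contains all vectors
$\nabla_{>k}f_a(x)$. The parameters $\ell$ and $\|v\|$ of $v_k$ are at
most $2\ell_k$ and $2s_k$. If $\vartheta=0$, then $\tau=0$, and we
take $R_k$ from part (b) of Proposition \ref{padm}. Otherwise
$\vartheta=\tau+1$, and we use part (a). Since
$\ln(2m)\le c\ln\kappa$,
\[
\|R_k(Z_{>k})\|_\lambda^{1/2}\le
\begin{cases}
c\,\bigl(\ell_k+(\ln\kappa)^{1/2}s_k\bigr)&\text{if }\vartheta=0,\\
c\,\ell_k\ln\kappa&\text{if }\vartheta\ge1 .
\end{cases}
\]
For $k=k(r)$ the number $y=\kappa/(k+1)$ satisfies
\[
1\le y\le r^{-\alpha/4},\qquad
\tfrac12\le\frac{\ln\kappa}{\ln(k+2)}\le1+2\ln y .
\]
Hence Lemma \ref{basis} gives, in both cases,
\begin{equation}\label{rk}
\|R_{k(r)}(Z_{>k(r)})\|_\lambda^{1/2}
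\le c\,\omega\,y^{1/\alpha}(1+\ln y)^{c}
\le c\,\omega\,y^{3/(2\alpha)}\le c\,\omega\,r^{-3/8}.
\end{equation}

Next we treat the weight $V(X_r)$. The vector $X_r$ has the
distribution $\gamma$, and $V(z)\le4\|uz\|^2$. Thus
$\|V(X_r)\|_1\le4\delta^2$ and $\|V(X_r)\|_2\le c$. For the conjugate
exponent $\lambda'$ of $\lambda\ge2$, interpolation yields
\begin{equation}\label{weight}
\|V(X_r)\|_{\lambda'}\le(4\delta^2)^{1-2/\lambda}\,c^{2/\lambda}
\le c\,\delta^2,
\end{equation}
because $\delta\ge\kappa^{-c}$ and $\lambda=\ln\kappa$.

By \eqref{conc} we have
$\|\,|Z_{\le k}|^2\|_\lambda\le c\,(k+\lambda)$, and $k(r)=0$ for
$r<\kappa^{-4/\alpha}$. Theorem \ref{key}, H\"older's inequality,
\eqref{rk}, and \eqref{weight} now imply
\begin{align*}
\delta^2(\ln\ln M-3)
&\le c\,\delta^2\int_{\kappa^{-4/\alpha}}^1
(\kappa\,r^{\alpha/4}+\ln\kappa)\,\frac{dr}r
+c\,\delta\,\omega\int_0^1r^{-7/8}\,dr\\
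&\le c\,(\delta^2\kappa+\delta\,\omega).
\end{align*}
Since $\omega=\kappa\,\delta^*\le\kappa\,\delta$, this proves
\eqref{local}.

Consider maximal separated subsets. By \eqref{local}, for every
$\delta\ge\delta^*$ the part of $\FF$ in a ball of radius $2\delta$
with center in $\FF$ is covered by at most $\exp(e^{c\kappa})$ balls
of radius $\delta$ with centers in $\FF$. The whole set $\FF$ lies in
the ball of radius $\ell_0$ around $0\in\FF$. After at most
$c\ln\kappa$ halvings of the radius we obtain a cover of $\FF$ by at
most $\exp(e^{c_1\kappa})$ balls of radius $2\delta^*$, for some
constant $c_1$.

Together with \eqref{trunc} this splits $F_0$ into at most
$\exp(e^{c_1\kappa})$ sets with diameter at most $8\delta^*$ in
$L_2(\mu)$. For $\kappa=\lfloor\ln n/c_1\rfloor$ we conclude that
\[
\delta_n\le8\,\kappa^{-1-1/\alpha}(\ln\kappa)^{\vartheta+\beta/\alpha}
\preceq a_n\cdot(\ln\ln n)^\vartheta .
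\qedhere
\]
\end{proof}

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Abernethy, J., Lee, C., Sinha, A., Tewari, A. (2014),
Online linear optimization via smoothing,
in: Proc.\ 27th Conference on Learning Theory, pp.\ 807--823.

Adcock, B., Griebel, M., Maier, G. (2024),
The sample complexity of learning Lipschitz operators with respect to
Gaussian measures, Preprint, arXiv:2410.23440.

Ball, K., Carlen, E. A., Lieb, E. H. (1994),
Sharp uniform convexity and smoothness inequalities for trace norms,
Invent.\ Math.\ {\bf 115}, 463--482.

Benedek, G. M., Itai, A. (1991),
Learnability with respect to fixed distributions,
Theoret.\ Comput.\ Sci.\ {\bf 86}, 377--389.

Bizeul, P., Klartag, B. (2025),
Entropy and learning of Lipschitz functions under log-concave
measures, Preprint, arXiv:2509.10355.

Creutzig, J. (2002),
Approximation of Gaussian random vectors in Banach spaces,
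Ph.D. Dissertation, Universit\"at Jena.

Creutzig, J., Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2009),
Infinite-dimensional quadrature and approximation of distributions,
Found.\ Comput.\ Math.\ {\bf 9}, 391--429.

Dereich, S. (2003),
High resolution coding of stochastic processes and small ball
probabilities, Ph.D. Dissertation, TU Berlin.

Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2006),
Infinite-dimensional quadrature and quantization,
Preprint, arXiv:math/0601240.

Diestel, J., Jarchow, H., Tonge, A. (1995),
Absolutely Summing Operators, Cambridge Univ.\ Press, Cambridge.

El Alaoui, A., Montanari, A. (2021),
An information-theoretic view of stochastic localization,
Preprint, arXiv:2109.00709.

Eldan, R. (2013),
Thin shell implies spectral gap up to polylog via a stochastic
localization scheme, Geom.\ Funct.\ Anal.\ {\bf 23}, 532--569.

Eldan, R. (2018),
Gaussian-width gradient complexity, reverse log-Sobolev inequalities
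and nonlinear large deviations,
Geom.\ Funct.\ Anal.\ {\bf 28}, 1548--1596.

Guo, D., Shamai, S., Verd\'u, S. (2005),
Mutual information and minimum mean-square error in Gaussian channels,
IEEE Trans.\ Inform.\ Theory {\bf 51}, 1261--1282.

Haussler, D., Opper, M. (1997),
Mutual information, metric entropy and cumulative relative entropy
risk, Ann.\ Statist.\ {\bf 25}, 2451--2492.

Heinrich, S. (2020),
Lower bounds for the number of random bits in Monte Carlo algorithms,
Preprint, arXiv:2012.12774.

Kolchinsky, A., Tracey, B. D. (2017),
Estimating mixture entropy with pairwise distances,
Entropy {\bf 19}, 361.

Ledoux, M., Talagrand, M. (1991),
Probability in Banach Spaces, Springer-Verlag, Berlin.

Li, W. V., Linde, W. (1999),
Approximation, metric entropy and small ball estimates for Gaussian
measures, Ann.\ Probab.\ {\bf 27}, 1556--1578.

Li, W. V., Shao, Q.-M. (2001),
Gaussian processes: inequalities, small ball probabilities and
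applications, in: Handbook of Statist., Vol.\ 19, pp.\ 533--597,
North-Holland, Amsterdam.

Liu, Y. (2026),
Sharp minimax rates for learning Lipschitz operators under product
measures, Preprint, arXiv:2612.00555.

Novak, E. (1988),
Deterministic and Stochastic Error Bounds in Numerical Analysis,
Lect.\ Notes in Math.\ {\bf 1349}, Springer-Verlag, Berlin.

Payar\'o, M., Palomar, D. P. (2009),
Hessian and concavity of mutual information, differential entropy, and
entropy power in linear vector Gaussian channels,
IEEE Trans.\ Inform.\ Theory {\bf 55}, 3613--3628.

Pisier, G. (1975),
Martingales with values in uniformly convex spaces,
Israel J.\ Math.\ {\bf 20}, 326--350.

}

\end{document}
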